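# Tight complexity bounds for the R- and L-orders of the Thompson–Higman monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birget proved that, over a circuit-like generating set, the $\mathcal R$-order of $M_{k,1}$ is $\Pi_2^{\mathsf P}$-complete and the $\mathcal L$-order is $\mathsf{coNP}$-complete. His proofs give algorithms running in time $2^{O(n)}$. We decide the $\mathcal R$-order in time $2^{O(n^{1/2})}$ and the $\mathcal L$-order in time $2^{O(n^{1/3})}$. Both exponents are optimal under the Exponential Time Hypothesis. Over a finite generating set, where the two orders were known to be in $\mathsf P$, we prove that they are complete for a subclass of $\mathsf{NC}^2$. We also prove that the word problem of Thompson's group $V$ is $\mathsf{LogDCFL}$-complete.

## 1. Introduction

Fix $k\ge2$ and $A=\{0,\dots,k-1\}$. A *table* is a finite set of rows $u\mapsto v$, with $u,v\in A^*$, whose left sides are pairwise prefix-incomparable. It defines the partial map $uz\mapsto vz$ on $A^\omega$. These maps, composed from right to left, form the finitely generated monoid $M=M_{k,1}$ [2]. Its group of units is $G_{k,1}$, and $G_{2,1}=V$. We write $\mathbf 1$ for the identity and $\mathbf 0$ for the empty map. By definition,
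$$\psi\le_{\mathcal R}\varphi\iff\psi\in\varphi M,\qquad \psi\le_{\mathcal L}\varphi\iff\psi\in M\varphi .$$

Let $\Gamma$ be a finite generating set of $M$. Let $\tau=\{\tau_i:i\ge1\}$, where $\tau_i$ exchanges positions $i$ and $i+1$. The generating set $\Gamma\cup\tau$ is called *circuit-like*. As in [1, §5], a letter of $\Gamma$ has length $1$ and $\tau_i$ has length $i+1$. The total length of the input words is denoted by $n$.

### Previous results

The main theorem of Birget [1] states that over $\Gamma\cup\tau$ the $\mathcal R$-order is $\Pi_2^{\mathsf P}$-complete and the $\mathcal L$-order is $\mathsf{coNP}$-complete. The upper bounds quantify over strings of length $O(n)$, which gives deterministic time $2^{O(n)}$. The same paper shows that both orders are in $\mathsf P$ over $\Gamma$. The word problem of $M$ is $\mathsf{coNP}$-complete over $\Gamma\cup\tau$ and in $\mathsf P$ over $\Gamma$ [2]. Later work treats other Green relations [3] and further connections with circuits [4]. To my knowledge, the bounds above have not been improved.

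The word problem of $V$ is $\mathsf{NC}^1$-hard, by Bartholdi, Figelius, Lohrey and Weiß [7]. Birget [5], building on Lehnert and Schweitzer [8], placed the word problem of every $G_{k,1}$ in $\mathsf{LogDCFL}$.

### New results

**Theorem A.** *For inputs of length $n$ over $\Gamma\cup\tau$:*

1. *The $\mathcal R$-order is decidable in deterministic time $2^{O(n^{1/2})}$.*
2. *The $\mathcal L$-order and the word problem are decidable in deterministic time $2^{O(n^{1/3})}$.*
3. *Under the Exponential Time Hypothesis (ETH), $O$ cannot be replaced by $o$ in these bounds, even for the questions $\mathbf 1\le_{\mathcal R}\varphi$, $\mathbf 1\le_{\mathcal L}\varphi$ and $\varphi=\mathbf 1$.*

We prove a stronger statement, in which only the transpositions contribute to the exponent. Fix a real $\alpha\ge0$. The *weight* $T$ of the input is the sum of $i^\alpha$ over all occurrences of letters $\tau_i$.

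**Theorem A′.** *The $\mathcal R$-order is decidable in time $2^{O(T^{1/(1+\alpha)})}n^{O(1)}$. The $\mathcal L$-order and the word problem are decidable in time $2^{O(T^{1/(2+\alpha)})}n^{O(1)}$. Under ETH, the $O$ in the exponent of $2$ cannot be replaced by $o$, even for the three questions in Theorem A.*

For $\alpha=1$ we have $T\le n$. For $\alpha=0$, $T$ is the number of transpositions. For example, the $\mathcal L$-order is in $\mathsf P$ for words with $O(\log^2 n)$ transpositions.

To state the second theorem, define an *AuxPDA* to be a Turing machine with logarithmic work space, an extra stack, and polynomial running time. Deterministic AuxPDAs accept exactly $\mathsf{LogDCFL}$, and nondeterministic ones accept exactly $\mathsf{LogCFL}$ [12].

Let $\mathsf{NL}\circ\mathsf{LogDCFL}$ be the class of languages $f^{-1}(K)$, where $K\in\mathsf{NL}$ and $f$ is computed by a deterministic AuxPDA with a write-only output tape. This class is closed under complement because $\mathsf{NL}$ is [14]. Recomputing the symbols of $f$ on demand, and using [13] for the last inclusion, gives
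$$\mathsf{NL}\cup\mathsf{LogDCFL}\ \subseteq\ \mathsf{NL}\circ\mathsf{LogDCFL}\ \subseteq\ \mathsf{LogCFL}\ \subseteq\ \mathsf{NC}^2 .$$

**Theorem B.** *Over any finite generating set, and under logspace many-one reductions:*

1. *The $\mathcal R$-order, the $\mathcal L$-order and the word problem of $M_{k,1}$ are complete for $\mathsf{NL}\circ\mathsf{LogDCFL}$. So is the question $\mathbf 1\le_{\mathcal R}\varphi$.*
2. *The question $\mathbf 1\le_{\mathcal L}\varphi$ is $\mathsf{LogDCFL}$-complete.*
3. *The word problem of $G_{k,1}$, and in particular of $V$, is $\mathsf{LogDCFL}$-complete.*

The upper bound in B(3) is from [5]. Only the optimality statements in Theorems A and A′ depend on a hypothesis.

## 2. Preliminaries

We use the maps $\mathrm{push}_u:z\mapsto uz$ and $\mathrm{pop}_u:uz\mapsto z$, and the map $\mathrm{del}$ that deletes the first letter. A *cone* is a set $uA^\omega$.

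Our upper bounds hold for every finite subset $\Gamma\subset M$, so we may add fixed elements to $\Gamma$. Choose $c\ge1$ so that every letter of $\Gamma$ has a table whose left sides all have length $c$, and fix these tables. Implied constants depend only on $k$, $\Gamma$ and $\alpha$.

**Lemma 1** (cf. [1, §§2–3]). *We have $\psi\le_{\mathcal R}\varphi$ iff $\operatorname{Im}\psi\subseteq\operatorname{Im}\varphi$. We have $\psi\le_{\mathcal L}\varphi$ iff both of the following hold.*

- **(L1)** *If $\varphi(x)$ is undefined, so is $\psi(x)$.*
- **(L2)** *If $\varphi(x)$ and $\varphi(x')$ are defined and equal, then $\psi(x)$ and $\psi(x')$ are equal or both undefined.*

*Proof.* Necessity is clear. For each prefix-minimal right side $v$ in a table of $\varphi$, choose one row $u\mapsto v$. The rows $v\mapsto u$ define $\mu\in M$ with $\varphi\mu=\mathrm{id}_{\operatorname{Im}\varphi}$. The stated conditions give $\psi=\varphi\mu\psi$ and $\psi=\psi\mu\varphi$, respectively. ∎

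Thus $\mathbf 1\le_{\mathcal R}\varphi$ means that $\varphi$ is surjective, and $\mathbf 1\le_{\mathcal L}\varphi$ means that $\varphi$ is total and injective.

**Lemma 2.**

(a) *Let $\varphi\ne\varphi'$ be given by words of length at most $n$. Then there are $x\in A^\omega$, $a\in A$ and $j=O(n)$ such that exactly one of $\varphi(x),\varphi'(x)$ is defined and has $j$-th letter $a$.*

(b) *Let $Y,Z\subset A^*$ be finite. Then $YA^\omega\not\subseteq ZA^\omega$ iff there are a prefix $p$ of a word in $Y\cup Z$ and a letter $a$ such that $pa$ has a prefix in $Y$ and is prefix-incomparable with every word in $Z$.*

*Proof.* (a) Both maps have tables with left sides of one common length $O(n)$ and right sides of length $O(n)$. If the domains differ, take $j=1$. Otherwise the tables contain rows $u\mapsto v$ and $u\mapsto v'$ with $v\ne v'$. For a suitable $z$, the sequences $vz$ and $v'z$ differ at a position at most $\min(|v|,|v'|)+1$.

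(b) Such a word $pa$ gives a cone in the difference. Conversely, given $x$ in the difference, take the shortest prefix of $x$ that is not a prefix of any word in $Y\cup Z$. ∎

The *size* of a table is $\sum(|u|+|v|+1)$ over its rows. A table is *injective* if the right sides of distinct rows are prefix-incomparable. The next lemma sharpens the table-to-word conversion of [1, §5.1].

**Lemma 3.** *Given a table for $\varphi$, one can compute in logspace a word for $\varphi$ over the generating set $\Gamma$, of length linear in the size of the table. If the table is injective, one can likewise compute a word, over any fixed finite generating set of $G_{k,1}$, for a unit $\tilde\varphi$ such that $\tilde\varphi(00x)=00\varphi(x)$ for all $x\in\operatorname{Dom}\varphi$.*

*Proof.* For $a\in A$, fix units $p_a,q_a$ with
$$p_a(00z)=00az,\quad p_a(01z)=01z,\qquad q_a(00z)=00z,\quad q_a(01z)=01az .$$
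These exist. The unspecified parts of the domain and range are nonempty, and each is a disjoint union of a number of cones congruent to $-1$ modulo $k-1$. Splitting a cone adds $k-1$ to this number, so the two parts can be matched.

For a row $u\mapsto v$, put $g=p_{u_1}\cdots p_{u_{|u|}}q_{v_1}\cdots q_{v_{|v|}}$. Then $g(00z)=00uz$ and $g(01z)=01vz$. Let $\xi\in M$ send $00z$ to $01z$ and fix all other points. Then $g\xi g^{-1}$ sends $00uz$ to $01vz$ and fixes all other points. If $\Pi$ is the product of these conjugates over all rows, then $\varphi=\mathrm{pop}_{01}\,\Pi\,\mathrm{push}_{00}$.

For an injective table, replace $\xi$ by the unit $\sigma$ that exchanges $00z$ and $01z$. The conjugates now move disjoint sets, and $\tilde\varphi=\sigma\Pi$ has the required property. In both cases, finish by substituting fixed words for the finitely many fixed elements used. ∎

## 3. Images are unions of few cubes

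A *pattern* is a sequence in $(A\cup\{*\})^\omega$ with only finitely many letters from $A$. Its *cube* is the set of points obtained by filling in the stars. Its *support* is the set of positions of its letters. The other positions are *free*.

For a finite set $S$ of positions and $i\in S$, let $d_i$ be the number of positions before $i$ that are not in $S$. Define the *energy* of $S$, or of a cube with support $S$, by
$$E(S)=\sum_{i\in S}\ \sum_{j=1}^{d_i}j^\alpha .$$
Since $\sum_{j\le d}j^\alpha\ge d^{1+\alpha}/(1+\alpha)$, we have
$$E(S)\ \ge\ \sum_{i\in S}(d_i/2)^{1+\alpha}. \tag{1}$$
Write $[r]=\{1,\dots,r\}$.

**Lemma 4.** *Let $s\ge1$.*

(a) *At most $(N+1)2^{O(s)}$ sets $S$ satisfy $|S|\le N$ and $E(S)\le s^{2+\alpha}$.*

(b) *If $E(S)\le s^{2+\alpha}$ and $r=|S|$, then $|S\setminus[r]|=|[r]\setminus S|\le2s$.*

*Proof.* (a) Put $\beta=1+\alpha$. The set $S$ is determined by the numbers $m_d=|\{i\in S:d_i=d\}|$. We have $m_0\le N$, and (1) gives $\sum_{d\ge1}m_d(d/2s)^\beta\le s$. The number of such sequences $(m_d)_{d\ge1}$ is at most
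$$e^{s}\prod_{d\ge1}\bigl(1-e^{-(d/2s)^\beta}\bigr)^{-1},$$
since each contributes at least $1$ to the expansion of this expression. The logarithm of the product is
$$\sum_{j\ge1}\frac1j\sum_{d\ge1}e^{-j(d/2s)^\beta}\ \le\ 2s\sum_{j\ge1}j^{-1-1/\beta}\int_0^\infty e^{-x^\beta}dx\ =\ O(s).$$

(b) Let $q=|S\setminus[r]|=|[r]\setminus S|$. Each $i\in S\setminus[r]$ has $d_i\ge q$. By (1), $q(q/2)^{1+\alpha}\le s^{2+\alpha}$, so $q\le2s$. ∎

An *elementary word* is a word in the letters $\mathrm{push}_a$, $\mathrm{pop}_a$ ($a\in A$) and $\tau_i$. It represents a partial injection $h$. Reversing the word and exchanging pushes with pops gives a word for $h^{-1}$ of the same length and weight.

**Lemma 5.** *Let $h\ne\mathbf 0$ be an elementary word of length at most $N$ and weight at most $T$. Then $\operatorname{Dom}h$ and $\operatorname{Im}h$ are cubes, each with support of size at most $N$ and energy at most $T$. If each cube is identified with $A^\omega$ by listing its free coordinates in order, then $h$ is a permutation of the first $N$ coordinates. In polynomial time one can test whether an elementary word is $\mathbf 0$ and, if it is not, compute these data.*

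*Proof.* Run $h$ on a sequence of variables $X_1X_2\cdots$. When $\mathrm{pop}_a$ meets a variable $X_j$, record the condition $X_j=a$. We call this a *query* with *answer* $a$. If $\mathrm{pop}_a$ meets a letter other than $a$, then $h=\mathbf 0$.

Otherwise the recorded conditions define the domain. The final sequence contains every unqueried variable exactly once, so replacing variables by stars gives the pattern of the image. The variables $X_j$ with $j>N$ are never popped or transposed, and they remain a tail in their original order. This proves everything except the energy bound.

Follow the energy of the current pattern, which is initially $0$. A push leaves it unchanged, and a pop cannot increase it. A transposition $\tau_i$ increases it only by moving a letter at position $i$ past a star. If that letter was preceded by $d\le i-1$ stars, the increase is $(d+1)^\alpha\le i^\alpha$. Hence $\operatorname{Im}h$ has energy at most $T$. For the domain, apply this to $h^{-1}$. ∎

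Let $g_m\cdots g_1$ be a word over $\Gamma\cup\tau$, and put $\varphi_t=g_t\cdots g_1$. A *$t$-branch* is a nonzero elementary word obtained from $g_t\cdots g_1$ by replacing each letter of $\Gamma$ by one of its rows. Here a row $u\mapsto v$ is spelled as $c$ pops followed by $|v|$ pushes.

Each $t$-branch is a restriction of $\varphi_t$, has length $O(n)$, and has weight at most $T$. The domains of the $t$-branches partition $\operatorname{Dom}\varphi_t$. There can be exponentially many branches, but the next proposition shows that they have few distinct images. From now on put
$$s=\bigl\lceil (T+1)^{1/(2+\alpha)}\bigr\rceil .$$

**Proposition 6.** *For each $t$, the $t$-branches have at most $(n+1)2^{O(s)}$ distinct images. In time $2^{O(s)}n^{O(1)}$ one can compute sets $B_0,\dots,B_m$ such that $B_t$ contains one $t$-branch with each of these images.*

*Proof.* Fix a $t$-branch and follow its pattern. Time $j$ is the moment just after $g_j$ has been executed. Call a time *light* if the pattern then has at most $3s+c$ letters. Time $0$ is light. Let $t_0\le t$ be the last light time.

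We claim that at most $3s+c$ queries occur after time $t_0$. We may assume $t_0<t$. At most $c$ queries occur during $g_{t_0+1}$. Each generator pops at most $c$ symbols. Hence, from time $t_0+1$ on, the pattern has at least $3s$ letters, even between elementary moves.

For a star, let $\lambda$ be the number of letters to its right. Pushes and pops do not change $\lambda$ for a surviving star. It changes only when that star is transposed with a letter, and then by $\pm1$. A star queried after time $t_0+1$ is at the front when it is queried, so at that moment $\lambda\ge3s$. We count these stars in two groups.

*Stars with $\lambda\ge s$ at time $t_0+1$.* Suppose there are $q$ of them. The last $s$ letters of the pattern lie to the right of all of them. By (1) and Lemma 5, $s(q/2)^{1+\alpha}\le s^{2+\alpha}$. Thus $q\le2s$.

*Queried stars with $\lambda<s$ at time $t_0+1$.* For each $\ell=s,\dots,2s-1$, some later transposition $\tau_i$ raises this star's value of $\lambda$ from $\ell$ to $\ell+1$. Just before that move, the star is at position $i+1$ and has at least $3s-\ell>s$ letters to its left. Hence $i>s$. So the star accounts for weight at least $s^{1+\alpha}$. Each of these transpositions involves only one star, so there are at most $T/s^{1+\alpha}\le s$ stars in this group.

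This proves the claim.

The pattern at time $t$ is determined by $t_0$, the pattern at time $t_0$, and the answers to the later queries, because these data determine every later choice of row. There are $2^{O(s)}$ light patterns by Lemmas 4(a) and 5, and $2^{O(s)}$ sequences of answers by the claim. The bound follows.

The images of the extensions of a branch depend only on its image. So we obtain $B_{t+1}$ by extending the members of $B_t$ in all possible ways and keeping one branch for each image. ∎

**The upper bound for the $\mathcal R$-order.** By Proposition 6 we can write each of $\operatorname{Im}\varphi$ and $\operatorname{Im}\psi$ as a union of $(n+1)2^{O(s)}$ cubes of energy at most $T$. By (1), such a cube has at most $2T^{1/(1+\alpha)}$ stars before its last letter. Fill in these stars in all ways. This expresses each image as a union of $(n+1)2^{O(T^{1/(1+\alpha)})}$ cones. Lemma 2(b) tests inclusion in time polynomial in the size of the two lists, and Lemma 1 completes the proof. ∎

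## 4. The word problem and the L-order

Branches with the same image can permute the free coordinates differently. We handle this by keeping only enough permutations to generate a group. Murawski, Ramsay and Tzevelekos [11] used permutation groups in a similar way to test equivalence of register automata. We use the theorem that membership in a permutation group given by generators is decidable in polynomial time [10].

**Proposition 7.** *The word problem is decidable in time $2^{O(s)}n^{O(1)}$.*

*Proof.* **Step 1: reduction to one output letter.** By Lemma 2(a), $\varphi=\varphi'$ iff the maps $\mathrm{pop}_a\mathrm{del}^{j-1}\varphi$ and $\mathrm{pop}_a\mathrm{del}^{j-1}\varphi'$ have equal domains, for all $a$ and all $j$ up to a bound $O(n)$. It therefore suffices to compare domains.

We make the maps total by adding a flag (cf. the completions in [4]). Start each word with $\mathrm{push}_1$, and replace $\tau_i$ by $\tau_{i+1}$. Replace each $\gamma\in\Gamma$ by the total map with the following rows, for $a\in A$ and $u\in A^c$:
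$$au\mapsto\begin{cases}1v&\text{if $a=1$ and $u\mapsto v$ is a row of $\gamma$,}\\ 0&\text{otherwise.}\end{cases}$$
Length and weight grow by constant factors. The first output letter is now $1$ on the old domain and $0$ elsewhere. It is constant on the domain of each branch of the whole word.

It remains to decide whether two such words $g_m\cdots g_1$ and $g'_{m'}\cdots g'_1$ have the same first output letter everywhere. Let $n,T,s,c$ now refer to these two words together.

**Step 2: pairs of branches.** A *pair* consists of a $t$-branch $h$ of the first word and a $t'$-branch $h'$ of the second such that $D=\operatorname{Dom}h\cap\operatorname{Dom}h'$ is nonempty. The pair is *good* if the first output letters of the two whole words agree on $D$.

We maintain a list of pairs such that the answer is yes iff all listed pairs are good. Initially the list contains only the pair of empty branches. In each round we process every pair as follows.

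- If $t=m$, the first word has a known constant first output letter $a$ on $D$. The pair is good iff the image of $g'_{m'}\cdots g'_1\,\mathrm{id}_D$ lies in $aA^\omega$. Since $\mathrm{id}_D=h^{-1}h\,h'^{-1}h'$, this is a word of length $O(n)$ and weight $O(T)$, and Proposition 6 decides the question. We stop with the answer no if the pair is not good, and remove it otherwise. The case $t'=m'$ is symmetric.
- Otherwise let $S,S'$ be the supports of $\operatorname{Dom}h,\operatorname{Dom}h'$. If $|S|\le|S'|$, extend $h$ by one generator in all ways. If not, extend $h'$. Replace the pair by the resulting pairs. The generators are total, so the new sets $D$ partition the old one.

There are $O(n)$ rounds. An extension increases the smaller of $r=|S|$ and $r'=|S'|$ by at most $c$, so $|r-r'|\le c$ throughout. By Lemmas 4(b) and 5,
$$|S'\setminus S|\ \le\ |S'\setminus[r']|+|[r']\setminus[r]|+|[r]\setminus S|\ \le\ 4s+c. \tag{2}$$
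The same bound holds for $|S\setminus S'|$.

**Step 3: there are few types.** The elementary word $\theta=h'h^{-1}$ is a bijection from $C=h(D)$ onto $C'=h'(D)$. By Lemma 5, both sets are cubes of energy at most $T$. The *type* of the pair is $(t,t',C,C')$.

By (2), $C$ is obtained from $\operatorname{Im}h$ by fixing at most $4s+c$ further coordinates. So $C$ is determined by $\operatorname{Im}h$, the support of $C$, and at most $4s+c$ letters. Proposition 6 and Lemma 4(a) leave $2^{O(s)}n^{O(1)}$ possibilities. The same holds for $C'$. Hence only $2^{O(s)}n^{O(1)}$ types occur.

**Step 4: pruning.** Let $f_t(y)$ be the first letter of $g_m\cdots g_{t+1}(y)$, and define $f'_{t'}$ similarly. A pair is good iff
$$f_t=f'_{t'}\circ\theta\quad\text{on }C .$$
After each round, consider the listed pairs of one type, with bijections $\theta_0,\theta_1,\ldots:C\to C'$. By Lemma 5, each $\pi_i=\theta_0^{-1}\theta_i$ is a computable permutation of the first $N=O(n)$ free coordinates of $C$. Keep pair $0$. Scan the other pairs, and keep pair $i$ only if $\pi_i$ is outside the group generated by the permutations already kept. Each kept permutation at least doubles this group, so at most $1+\log_2N!$ pairs of this type remain.

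Suppose all kept pairs are good. For a kept pair $i$ we have
$$f_t\circ\pi_i=f'_{t'}\circ\theta_0\circ\pi_i=f'_{t'}\circ\theta_i=f_t\quad\text{on }C .$$
So $f_t|_C$ is invariant under the generated group. For a discarded pair $j$, it follows that $f'_{t'}\circ\theta_j=f_t\circ\pi_j=f_t$ on $C$, so that pair is good too.

Pruning therefore preserves the invariant. It keeps the list at size $2^{O(s)}n^{O(1)}$, and the time bound follows. ∎

**Proposition 8.** *The $\mathcal L$-order is decidable in time $2^{O(s)}n^{O(1)}$.*

*Proof.* Let $\varphi=g_m\cdots g_1$, and compute the sets $B_t$ of Proposition 6. For each $t<m$, test the equations
$$\psi h^{-1}=\psi h^{-1}\,\mathrm{id}_{\operatorname{Dom}g_{t+1}}\qquad(h\in B_t), \tag{3}$$
$$\psi\,h_1^{-1}h_2h_2^{-1}=\psi\,h_2^{-1}h_1h_1^{-1}, \tag{4}$$
where $h_1,h_2$ range over the $(t+1)$-branches that extend members of $B_t$. There are $2^{O(s)}n^{O(1)}$ equations. Each is written over $\tau$ and a fixed finite set, and has length $O(n)$ and weight $O(T)$. So Proposition 7 tests them all within the time bound. We show that they all hold iff $\psi\le_{\mathcal L}\varphi$.

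Put $X_t=\bigcup_{h\in B_t}\operatorname{Dom}h$. Equations (3) and (4) say exactly that (L1) and (L2) hold for $\psi$ and $\varphi_{t+1}$ at points $x,x'\in X_t$. They are necessary, because $\varphi\le_{\mathcal L}\varphi_{t+1}$.

Conversely, suppose they hold. We prove $\psi\le_{\mathcal L}\varphi_t$ by induction, starting from $\varphi_0=\mathbf 1$. Assume it for $t$. Outside $\operatorname{Dom}\varphi_t$, both $\psi$ and $\varphi_{t+1}$ are undefined.

Let $x\in\operatorname{Dom}\varphi_t$. The images of the members of $B_t$ cover $\operatorname{Im}\varphi_t$, so there is $\tilde x\in X_t$ with $\varphi_t(\tilde x)=\varphi_t(x)$. Replacing $x$ by $\tilde x$ does not change the value of $\varphi_{t+1}$. By the induction hypothesis, it does not change the value of $\psi$ either. Thus (L1) and (L2) extend from $X_t$ to all points, and $\psi\le_{\mathcal L}\varphi_{t+1}$. ∎

## 5. Matching lower bounds

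By the sparsification lemma [9], ETH implies that satisfiability of 3-CNF formulas with $r$ clauses cannot be decided in time $2^{o(r)}$. Let $F$ be such a formula, with $b\le3r$ variables. After a linear increase in size, we may assume that each clause has three distinct variables.

A point $x\in A^\omega$ encodes the assignment in which variable $i$ is true iff $x_i=1$. Let $U$ be the set of points that falsify $F$. Then $U=A^\omega$ iff $F$ is unsatisfiable.

**The $\mathcal L$-order and the word problem.** Apply $\mathrm{push}_1$ to create a flag. For each clause, do the following:

1. Move its three variables to positions $2,3,4$, using $O(b)$ transpositions of index at most $b$.
2. Apply one of eight fixed elements of $M$, which sets the flag to $0$ if the clause is false.
3. Move the variables back.

Finally apply $\mathrm{pop}_0$. This word represents $\mathrm{id}_U$. It has length $O(r^3)$ and weight $O(r^{2+\alpha})$. Each of the statements $\mathrm{id}_U=\mathbf 1$ and $\mathbf 1\le_{\mathcal L}\mathrm{id}_U$ is equivalent to unsatisfiability.

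**The $\mathcal R$-order.** We build a shorter word with image $U$, in which all clauses share the same $O(r)$ transpositions. Let $\delta_d$ have the rows $0^e1\mapsto\varepsilon$ for $0\le e<d$, and put $J_d=\delta_d\,\tau_d\cdots\tau_1$. The transpositions move the first letter to position $d+1$. Hence, for $1\le p\le d$,
$$J_d(a\,0^{d-p}1\,z)=z_1\cdots z_{p-1}\,a\,z_p\,z_{p+1}\cdots . \tag{5}$$

The set $U$ is a union of at most $k^3r$ cubes, each of the form
$$\{x:\ x_{p_1}=a_1,\ x_{p_2}=a_2,\ x_{p_3}=a_3\},\qquad p_1<p_2<p_3\le b .$$
For such a cube define, in this order,
$$w_3=a_3\,0^{\,b-p_3}1,\qquad w_2=a_2\,0^{\,3b-|w_3|-p_2}1,\qquad w_1=a_1\,0^{\,5b-|w_2w_3|-p_1}1 .$$
The exponents are nonnegative, because $|w_3|\le b+1$ and $|w_2w_3|\le3b+1$.

By (5), $J_{5b}$ turns $w_1w_2w_3z$ into $w_2w_3z'$, where $z'$ is $z$ with $a_1$ inserted at position $p_1$. Then $J_{3b}$ removes $w_2$ and inserts $a_2$ at position $p_2$ of $z'$. Finally $J_b$ removes $w_3$ and inserts $a_3$ at position $p_3$. Since $p_1<p_2<p_3$, later insertions do not move earlier ones. So $J_bJ_{3b}J_{5b}$ maps the cone $w_1w_2w_3A^\omega$ onto the cube.

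Let $\eta$ be the table that sends $0^j1$ to the word $w_1w_2w_3$ of the $j$-th cube. Then $\varphi=J_bJ_{3b}J_{5b}\,\eta$ has image $U$, so $\mathbf 1\le_{\mathcal R}\varphi$ iff $F$ is unsatisfiable. The four tables have size $O(r^2)$, and there are $9b$ transpositions, of index at most $5b$. By Lemma 3, $\varphi$ has a word of length $O(r^2)$ and weight $O(r^{1+\alpha})$.

Both reductions run in polynomial time. Any of the faster algorithms excluded in Theorems A and A′ would therefore decide $F$ in time $2^{o(r)}$. This completes the proof of both theorems. ∎

*Remark.* The linear-length translation of circuits into words mentioned in [1] is valid when transpositions of arbitrary positions have unit cost. With adjacent transpositions the translation has polynomial length, which is all that the completeness proofs in [1] need. For the length used here, Theorem A shows that under ETH no polynomial-time translation of circuits $C$ has length $o(|C|^3)$.

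## 6. Finite generating sets

We prove parts (1) and (2) of Theorem B.

### Upper bounds

Let $\varphi=g_m\cdots g_1$ be a word over $\Gamma$. By adding an identity letter we may assume $m\ge1$. We build a deterministic acyclic automaton for $\varphi$; related automata are used in [2].

The states are the pairs $(t,u)$ with $0\le t<m$ and $u\in A^{<c}$. The start state is $(0,\varepsilon)$. To find the transition from $(t,u)$ on a letter $a$, start with the finite word $ua$. Apply $g_{t+1},g_{t+2},\dots$ as long as generators remain and the current word has length at least $c$. There are three possible outcomes:

- A generator has no matching row. The transition goes to a failure state.
- All generators have been applied, giving a word $y$. The transition goes to a terminal state of its own, labelled $y$.
- Otherwise the process stops at a state $(t',u')$, and the transition goes there.

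Transitions between nonterminal states increase $(t,|u|)$ lexicographically. If $p$ labels a path from the start to a terminal labelled $y$, then $\varphi(pz)=yz$. If $p$ leads to failure, then $\varphi$ is undefined on $pA^\omega$.

The automaton has $O(n)$ states. A deterministic AuxPDA can print it, with its labels, by keeping the current word on the stack. For (1), it remains to decide the problems in $\mathsf{NL}$ when the automata are given. We use $\mathsf{NL}=\mathsf{coNL}$ and its consequence $\mathsf L^{\mathsf{NL}}=\mathsf{NL}$ [14].

*The $\mathcal R$-order.* The image of $\varphi$ is the union of the cones $yA^\omega$ over the reachable terminals. So the test of Lemma 2(b) runs in logspace with a reachability oracle.

*The word problem.* Given $j=O(n)$, a logspace procedure can read $x$ once from left to right and report either the $j$-th letter of $\varphi(x)$ or that $\varphi(x)$ is undefined. It follows the automaton, and on reaching a terminal $y$ with $|y|<j$ it reads $j-|y|$ more letters. Call this procedure a *reader*. By Lemma 2(a), inequality is detected by guessing $j$ and feeding the same guessed letters to a reader for each word.

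*The $\mathcal L$-order.* A violation of (L1) is detected in the same way. A violation of (L2) consists, after possibly exchanging $x$ and $x'$, of the following data:

- paths $p,p'$ to terminals of $\varphi$ whose labels satisfy $y'=yw$ for some word $w$;
- a point $z$ at which $\psi\,\mathrm{push}_{pw}$ and $\psi\,\mathrm{push}_{p'}$ differ.

These two maps have words of length $O(n)$, so Lemma 2(a) applies to them. Guess $j$ and start two readers for $\psi$. Guess $p$ and $p'$ letter by letter, feeding each to its own reader. Check that $y$ is a prefix of $y'$, and feed $w$ to the first reader. Then feed the same guessed letters to both readers, and accept if their reports differ.

*The question $\mathbf 1\le_{\mathcal L}\varphi$.* Let $K$ be the number of terminals. The map $\varphi$ is total and injective iff no path from the start ends in failure and distinct maximal paths from the start have prefix-incomparable terminal labels. This forces there to be at most $K$ maximal paths.

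For $i\le K+1$, a deterministic AuxPDA can find the end of the $i$-th maximal path, or report that there is no such path. It uses depth-first search, keeps the current path on the stack, and computes transitions above it. Paths have length $O(n)$, so this takes polynomial time. Labels can be compared letter by letter by recomputation. Hence this question is in $\mathsf{LogDCFL}$.

### Hardness

Let $X=f^{-1}(K)\in\mathsf{NL}\circ\mathsf{LogDCFL}$. Simulate the $\mathsf{NL}$ machine for $K$. Recompute each symbol of $f$ when it is needed, and clear the stack afterwards. This gives an AuxPDA for $X$ that makes a nondeterministic choice, between at most two moves, only when the stack consists of its bottom marker $\#$. We may assume that every accepting run reaches one fixed configuration, with stack $\#$, within a polynomial number $p$ of steps, and then idles there.

Fix an input $w$. A *state* now includes the work tape and the head positions. Let $q_0$ and $q_f$ be the initial and accepting states. Encode states by bit strings of one length $O(\log|w|)$, and stack symbols by bit strings of one constant length. We denote encodings by a bar.

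Define a table $\delta$ as follows. A move from $q$ to $q'$ that replaces the top symbol $\sigma\ne\#$ by a string $y$ gives the row $\overline{q\sigma}\mapsto\overline{q'y}$. When the top symbol is $\#$, use the rows
$$\overline{q\#}\,a\mapsto\overline{q'y\#}\qquad(a\in A),$$
where $a$ selects the move and every available move is selected by some letter. The table has polynomial size and is computable in logspace. By Lemma 3, so is a word over $\Gamma$ for
$$\chi=\mathrm{pop}_{\overline{q_f\#}}\ \delta^{\,p}\ \mathrm{push}_{\overline{q_0\#}} .$$

If $w\notin X$, then $\chi=\mathbf 0$. If $w\in X$, the choices $u$ along an accepting run give $\chi(uz)=z$ for all $z$. Hence
$$w\in X\iff\mathbf 1\le_{\mathcal R}\chi\iff\chi\ne\mathbf 0\iff\chi\not\le_{\mathcal L}\mathbf 0 .$$
Since the class is closed under complement, this proves (1).

For a deterministic AuxPDA, omit the letter $a$ from the rows. Then $\chi=\mathbf 1$ if the machine accepts, and $\chi=\mathbf 0$ otherwise. This proves (2). ∎

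## 7. The word problem of the groups

Membership in $\mathsf{LogDCFL}$ is proved in [5]. For hardness we must simulate a deterministic AuxPDA by injective maps. We first express its computation as a recursion of logarithmic depth and bounded branching. This idea is due to Dymond and Ruzzo [15], and we give a direct proof. We then apply Bennett's method of undoing intermediate computations [16].

### The recursion

Fix the machine and an input $w$, and define states as in §6. We may assume that each state has one of three kinds. It pushes a symbol without inspecting the stack, or it ignores the stack, or it pops a symbol and chooses the next state accordingly. Halting states idle.

A run *blocks* if it tries to pop an empty stack. The actual run starts in $q_0$ with an empty stack and first pushes a bottom marker. It never blocks, and it halts within $2^\Delta$ steps, where $\Delta=O(\log|w|)$.

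A *$d$-piece* is a triple $(q,i,\ell)$ with $i\le2^d$ such that the run from state $q$ with empty stack lasts at least $i$ steps and has height at least $\ell$ after step $i$. The piece denotes the bottom $\ell$ symbols of the stack at that moment.

For a $d$-piece $P$, a state $q$ and $j\le2^d$, run the machine from $q$ with stack $P$, for $j$ steps or until it blocks. Let $F_d(P,q,j)$ record the time, state and height at two moments: the end of this run, and its last moment of minimal height.

Write these records as $(j_2,q_2,\ell_2)$ and $(j_1,q_1,\ell_1)$, respectively. The run never pops any of the bottom $\ell_1$ symbols. So its final stack consists of two $d$-pieces: the piece $P$ cut to height $\ell_1$, and above it the piece $(q_1,\ j_2-j_1,\ \ell_2-\ell_1)$.

Now suppose a stack is given as a list of $p\ge1$ $d$-pieces, and we want to simulate at most $2^{d+1}$ steps. While steps remain, call $F_d$ on the top piece, for $2^d$ steps or for the remaining number if that is smaller.

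- If the call blocks early, delete the top piece. If no piece remains, the whole run has blocked.
- Otherwise replace the top piece by the two pieces just described.

The second case occurs at most twice. So there are at most $p+4$ calls and never more than $p+2$ pieces. Adding the heights of the lower pieces to the heights returned by the calls gives the two records for the whole run.

To compute $F_{d+1}((q',i,\ell),q,j)$, first simulate $i$ steps from $q'$, starting with one empty piece. This takes at most $5$ calls and gives at most $3$ pieces. Cut the result to height $\ell$, allowing empty pieces. Then simulate $j$ steps from $q$, with at most $7$ more calls.

Encode arguments and values by bit strings of one length $b=O(\log|w|)$. Let the first bit of a value indicate whether the final state is accepting. After padding with dummy calls, the recursion has the form
$$y_i=F_d\bigl(\mathrm{arg}_i(y_{i-1}\cdots y_1u)\bigr)\quad(1\le i\le12),\qquad F_{d+1}(u)=\mathrm{out}(y_{12}\cdots y_1u). \tag{6}$$
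Here $F_0$, $\mathrm{arg}_i$ and $\mathrm{out}$ are computable in space $O(\log|w|)$, given $w$ and $d$. We give them default values on meaningless arguments, so that (6) defines $F_d$ on all of $\{0,1\}^b$.

### Injective simulation

We construct a product $Q_d$ of injective tables such that
$$Q_d(uz)=F_d(u)\,u\,z\qquad(u\in\{0,1\}^b,\ z\in A^\omega).$$
For $Q_0$ one table suffices. Given $Q_d$, let $U_i$ apply the following three maps in order, where $R\in\{0,1\}^{ib}$ and $y\in\{0,1\}^b$:

1. the table $R\mapsto\mathrm{arg}_i(R)\,R$;
2. the product $Q_d$;
3. the table $y\,\mathrm{arg}_i(R)\,R\mapsto yR$.

Both tables are injective. The product $U=U_{12}\cdots U_1$ sends $uz$ to $y_{12}\cdots y_1uz$. Let $Q_{d+1}$ apply, in order:

1. the product $U$;
2. the table $R\mapsto R\,\mathrm{out}(R)$, for $R\in\{0,1\}^{13b}$;
3. the product $U^{-1}$;
4. the table $uy\mapsto yu$, for $u,y\in\{0,1\}^b$.

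By (6), $Q_{d+1}$ has the required property.

The product $Q_{d+1}$ consists of $24$ copies of $Q_d^{\pm1}$ and a bounded number of tables, each of size $2^{O(b)}$. So $Q_\Delta$ has polynomial total size. It can be printed in logspace, since the recursion needs only $O(1)$ bits per level.

### Reduction to the word problem

Let $u_0$ encode the empty piece, the state $q_0$ and the time $2^\Delta$. Apply the second part of Lemma 3 to every table in $Q_\Delta\,\mathrm{push}_{u_0}$. This gives, in logspace, a word for a unit $g$ such that
$$g(00z)=00\,e\,y\,z\qquad\text{for all }z .$$
Here $y$ is a finite word independent of $z$, and $e\in\{0,1\}$ equals $1$ iff $w$ is accepted.

We finish with a commutator test; compare the reductions from evaluation problems to word problems in [6]. Let $\kappa$ exchange the prefixes $000$ and $001$, and let $\rho$ exchange the prefixes $000$ and $01$. The element $\kappa'=g\kappa g^{-1}$ is nontrivial and moves only points of $00eA^\omega$.

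If $e=1$, then $\kappa'$ and $\rho$ move disjoint sets, so they commute. If $e=0$, then $\rho\kappa'\rho^{-1}$ moves only points of $01A^\omega$, so it differs from $\kappa'$. Hence $w$ is accepted iff $[\,g\kappa g^{-1},\rho\,]=\mathbf 1$ in $G_{k,1}$. This proves Theorem B(3). ∎
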